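\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\aQp}{\overline{\mathbb{Q}}_p}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
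\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Iwasawa modules of Galois representations]{Ramification in Iwasawa modules of Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when ramification at auxiliary primes splits off the Iwasawa module of a $p$-adic Galois representation, along any $\Zp$-extension of a number field. This extends theorems of Khare and Wintenberger on minus class groups. We relate splitting up to isogeny to a non-abelian Leopoldt conjecture. Away from finitely many primes, we prove the splitting in several cases, among them symmetric squares of ordinary non-CM elliptic curves over totally real fields.
\end{abstract}

\maketitle

\section{Introduction}

Gluing two rational points of a smooth projective curve over a finite field replaces the Tate module of its Jacobian by an extension of it by $\Z_\ell(1)$. The class of the extension is the difference of the two points, and Weil's bounds show that it splits up to isogeny. Khare and Wintenberger \cite{KW} carried this picture over to Iwasawa theory. Let $p$ be odd, let $F$ be totally real with $[F(\mu_p):F]=2$, and let $Q$ be a finite set of primes of $F$ away from $p$. They study the sequence
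\begin{equation}\label{classical}
0\to I_Q\to \X^-_{\infty,Q}\to \X^-_\infty\to 0,
\end{equation}
where $\X_\infty^-$ is the odd unramified Iwasawa module of $F(\mu_{p^\infty})$, and $\X^-_{\infty,Q}$ allows ramification at $Q$. Suppose that $Q$ consists of two primes inert in the cyclotomic $\Zp$-extension. They prove that (\ref{classical}) splits up to isogeny exactly when a degree $0$ combination of the two Frobenius elements has finite order, and they compute the least isogeny needed \cite[Theorems 6.4 and 7.1]{KW}. It follows that splitting for all such $Q$ is equivalent to Leopoldt's conjecture \cite[Corollary 6.5]{KW}.

They also made a reciprocity conjecture for direct limits of ray class groups, which Sharifi \cite{Sharifi} proved for arbitrary $Q$. More recently OpenAI has announced a proof of the algebraic independence of $p$-adic logarithms, and hence of Leopoldt's conjecture; see the account in \cite{Feng}. This would settle the splitting of (\ref{classical}) up to isogeny. We use neither result.

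All of this concerns the Iwasawa modules of $\mathbb G_m$. In this paper we take any number field $F$, any prime $p$, any $\Zp$-extension, any $p$-adic representation $V$ and any local conditions. The duals of the Selmer groups form a sequence
$$0\to I_Q\to X_Q\to X\to 0,$$
familiar from the work of Greenberg and Vatsal \cite{GV}. We prove the following.

\begin{enumerate}
\item The class of this sequence has the same annihilator in the Iwasawa algebra as an explicit degree $0$ divisor on Frobenius elements (Theorem \ref{reciprocity}). In general this holds up to a factor $p^e$ independent of $Q$. The factor is $1$ for class groups, and whenever the discrete Galois module has no invariants.
\item For pure $V$ and the cyclotomic tower, the sequence splits at every character of infinite order, once $Q$ avoids at most $2\lambda$ rational primes (Theorem \ref{weil}). Here $V$ is twisted to have weight $0$, and $\lambda$ is the number of zeros of $X$. There is a similar result for every $\Zp$-extension. The exceptional primes cannot be dispensed with (Proposition \ref{example}).
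\item At the remaining characters, splitting is governed by a Hasse principle for universal norms (Theorem \ref{main}). For the trivial representation this is Leopoldt's conjecture, and for adjoint representations it is a non-abelian form of it (Corollary \ref{leopoldt}).
\item Away from finitely many primes, the sequence splits up to isogeny in three cases, with no conjecture assumed (\S\ref{cases}): for symmetric squares of non-CM elliptic curves over totally real fields, ordinary at $p$; for abelian varieties, at primes with no supersingular factor; and for class groups along any non-cyclotomic $\Zp$-extension, at primes of degree one.
\end{enumerate}

The theorems of \cite{KW} quoted above are a special case (\S\ref{classgroups}). For symmetric squares, $I_Q$ and $X$ have a common zero whenever $Q\neq\emptyset$. So, unlike for curves, the splitting there does not come from coprime characteristic polynomials. We do not prove the Hasse principle in general, and we do not bound the order of the class in terms of $F$.

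The use of Poitou--Tate duality goes back to \cite[\S9]{KW}, and our way of propagating local conditions follows Mazur and Rubin \cite{MR}. Weil's bounds are not available for $X$, and we use transcendence theory in their place. That argument adapts Serre's treatment of abelian representations \cite[Ch.~III]{Serre}, as extended by Waldschmidt \cite{Wal}; Emsalem \cite{Em} used similar ideas for primes that split in $\Zp$-extensions. The result on symmetric squares rests on a theorem of Newton and Thorne \cite{NT}.

\subsection{\it Notation}
Let $F$ be a number field of degree $d$, let $p$ be any prime, and let $F_\infty/F$ be a $\Zp$-extension with layers $F_n$, group $\Gamma$ and topological generator $\gamma$. We write $\chi$ for the cyclotomic character, and $N(q)$ and $\Frob_q$ for the norm and the arithmetic Frobenius of a prime $q$. We say that $q\mid\ell$ has degree one if $F_q=\Q_\ell$.

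Let $K/\Qp$ be finite with integers $\Oc$, and let $\Lambda=\Oc[[\Gamma]]$, with maximal ideal $\m$ and tautological character $\kappa:G_F\to\Lambda^*$. For $M$ compact or discrete, $M^\vee$ and $M^D$ denote the continuous homomorphisms to $\Qp/\Zp$ and to $\mu_{p^\infty}$. The ring $\Lambda$ acts on them by $(af)(x)=f(ax)$.

The letter $\psi$ denotes a continuous character $\Gamma\to\aQp^*$. Our constructions commute with enlarging $K$, so we assume that $K$ contains the values of the $\psi$ under discussion. We put $\tau_\psi=\gamma-\psi(\gamma)$ and write $M_{(\psi)}$ for localisation at $(\tau_\psi)$. Thus $\Lambda_{(\psi)}$ is a discrete valuation ring with residue field $K$.

A short exact sequence of finitely generated $\Lambda$-modules \emph{splits at $\psi$} if its localisation splits. It \emph{splits up to isogeny} if it splits after inverting $p$, or equivalently if it splits at every $\psi$.

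\section{Some transcendence theory}

Let $\mathcal L\subset\aQp$ be the $\Q$-vector space of $p$-adic logarithms of non-zero algebraic numbers. We use the theorem of Waldschmidt and Masser \cite{Wal}, in the form given in \cite{Das}.

\begin{theorem}\label{WM}
Let $M$ be an $m\times n$ matrix over $\mathcal L$ of rank less than $mn/(m+n)$. Then there are subspaces $R\subset\Q^m$ and $C\subset\Q^n$ with ${}^tRMC=0$ and $\dim R/m+\dim C/n>1$.
\end{theorem}

\begin{lemma}\label{rational}
Let $k$ be a number field of degree $m$, and let $\sigma$ run over its embeddings in $\aQp$. Let $x_1,\dots,x_n\in k^*$ be prime to $p$, with $n>m(m+1)$, and suppose that the $mn$ numbers $\sigma(x_j)$ are multiplicatively independent. If $s_\sigma\in\aQp$ and $\sum_\sigma s_\sigma\log_p\sigma(x_j)\in\mathcal L$ for all $j$, then all the $s_\sigma$ are rational.
\end{lemma}

\begin{proof}
The entries of $M_0=(\log_p\sigma(x_j))$ are linearly independent over $\Q$. So ${}^trM_0c\ne0$ for all non-zero rational vectors $r,c$. Append to $M_0$ the row ${}^tsM_0$. The new matrix has rank at most $m<(m+1)n/(m+1+n)$, so Theorem \ref{WM} gives non-zero spaces $R$ and $C$.

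No non-zero vector of $R$ has last coordinate $0$. Hence $R$ is spanned by one vector $(r,-1)$, and $n'=\dim C>nm/(m+1)>m^2$. By Theorem \ref{WM} again, the restriction of $M_0$ to $C$ has rank at least $mn'/(m+n')>m-1$. Its rows are thus independent. As $s-r$ is a relation among them, $s=r$.
\end{proof}

For $x\in F^*$ prime to $p$, let $\psi(x)$ be the value of $\psi$ on the Artin symbol of the ideal $(x)$. By class field theory there are unique $s_\sigma\in\aQp$, indexed by the embeddings of $F$, such that
$$\log_p\psi(x)=\sum_\sigma s_\sigma\log_p\sigma(x).$$
We call $\psi$ \emph{algebraic} if all the $s_\sigma$ are rational.

\begin{prop}\label{few}
In what follows $q$ denotes a prime of $F$ away from $p$.

a) If $\psi$ is not algebraic, the $q$ of degree one for which $\psi(\Frob_q)$ is an algebraic number lie above at most $d(d+1)$ rational primes.

b) Let $F_\infty$ be cyclotomic and $\psi$ of infinite order. The $q$ for which $\psi(\Frob_q)$ is an algebraic number with all complex absolute values $1$ lie above at most two rational primes.

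c) If $F_\infty$ is not cyclotomic and $\psi$ is algebraic, then $\psi(\Frob_q)\neq N(q)$ for every $q$ of degree one.
\end{prop}

\begin{proof}
a) Let $q_j$ be primes of degree one above distinct rational primes $\ell_j$, and let $x_j$ generate a positive power of $q_j$. At a place of $\overline\Q$ above $\ell_j$, exactly one of the numbers $\sigma(x_i)$ is a non-unit, and it has $i=j$. Every $\sigma$ occurs as the place varies. So the $\sigma(x_j)$ are multiplicatively independent, and Lemma \ref{rational} applies.

b) Here $\log_p\psi=s\log_p\chi$ with $s\ne0$. Suppose there are three such primes $q_j$ with distinct residue characteristics. Lemma \ref{rational}, with $k=\Q$ and $x_j=N(q_j)$, gives $s=a/b$ with $a,b\in\Z$. Then $\psi(\Frob_{q_1})^bN(q_1)^{-a}$ is a root of unity. Taking absolute values gives $a=0$, a contradiction.

c) If equality holds, the independence shown in a) forces $s_\sigma=1$ for all $\sigma$. Then $\log_p\psi=\log_p\chi$, and $F_\infty$ is cyclotomic.
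\end{proof}

\section{Iwasawa modules of a representation}

Let $S$ be a finite set of places of $F$ containing those above $p$ and $\infty$, and let $G_S$ be the Galois group of the maximal extension unramified outside $S$. Let $T$ be a free $\Oc$-module of finite rank with a continuous action of $G_S$. We put
$$V=T\otimes_\Oc K,\qquad A=T^D,\qquad \bT=T\otimes_\Oc\Lambda(\kappa^{-1}),\qquad \bA=\bT^D.$$
By Shapiro's lemma, the cohomology of $\bA$ over $F$ is that of $A$ over $F_\infty$. We write $T_\psi=\bT/\tau_\psi\bT=T\otimes\psi^{-1}$ and $V_\psi=T_\psi\otimes K$.

\subsection{\it Global duality}
Let $Q$ be a finite set of primes outside $S$. We use Poitou--Tate duality in the following form (\cite[8.6.10]{NSW}; compare \cite[Theorem 2.3.4]{MR}).

\begin{theorem}\label{PT}
Let $M$ be a finite $G_S$-module of $p$-power order, with subgroups $\mathcal M_v\subset H^1(F_v,M)$ for $v\in S$. The images of
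\begin{align*}
\{c\in H^1(G_S,M):\loc_vc\in\mathcal M_v\ (v\in S)\}&\to\bigoplus_{q\in Q}H^1_{\rm ur}(F_q,M),\\
\{s\in H^1(G_{S\cup Q},M^D):\loc_vs\in\mathcal M_v^\perp\ (v\in S)\}&\to\bigoplus_{q\in Q}H^1(F_q,M^D)/H^1_{\rm ur}
\end{align*}
are exact annihilators of each other under the sum of the local pairings.
\end{theorem}

Fix arbitrary $\Lambda$-submodules $U_v\subset H^1(F_v,\bT)$ for $v\in S$, and put
\begin{align*}
\cS&=\{c\in H^1(G_S,\bT):\loc_vc\in U_v\ (v\in S)\},\\
\Sel_Q&=\{s\in H^1(G_{S\cup Q},\bA):\loc_vs\in U_v^\perp\ (v\in S)\}.
\end{align*}
The Iwasawa modules $X_Q=\Sel_Q^\vee$ and $X=X_\emptyset$ are finitely generated over $\Lambda$. We do not assume that they are torsion. Let
$$H_q=H^1_{\rm ur}(F_q,\bT)=\bT/(\Frob_q-1)\bT,\qquad H_Q=\bigoplus_{q\in Q}H_q.$$
The local pairings give a map $\iota:H_Q\to X_Q$ with cokernel $X$. Writing $I_Q$ for its image, we get
\begin{equation}\label{exact}
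0\to I_Q\to X_Q\to X\to0 .
\end{equation}
We denote the class of this sequence by $\xi_Q\in\Ext^1_\Lambda(X,I_Q)$. Applying Theorem \ref{PT} to $\bT/\m^k\bT$ and passing to the limit gives $I_Q=H_Q/\loc_Q\cS$. The Poitou--Tate sequence likewise gives the exact sequence
\begin{multline}\label{long}
0\to\cS\to H^1(G_S,\bT)\to\bigoplus_{v\in S}H^1(F_v,\bT)/U_v\\
\to X\to H^2(G_S,\bT)\to\bigoplus_{v\in S}H^2(F_v,\bT).
\end{multline}

\begin{definition}
A prime $q\notin S$ is \emph{regular} if it does not split completely in $F_\infty$ and $\Frob_q$ acts semisimply on $V$.
\end{definition}

\begin{lemma}\label{Hq}
We have $(H_q)_{(\psi)}\ne0$ if and only if $\psi(\Frob_q)$ is an eigenvalue of $\Frob_q$ on $V$. If $q$ is regular, $\tau_\psi$ kills $(H_q)_{(\psi)}$.
\end{lemma}

\begin{proof}
The quotient of $(H_q)_{(\psi)}$ by $\tau_\psi$ is $V_\psi/(\Frob_q-1)V_\psi$, so the first claim is Nakayama's lemma. Let $q$ be regular, and write $\kappa(\Frob_q)=\gamma^a$ with $a\neq0$. After enlarging $K$, the module $H_q[1/p]$ is a sum of modules $\Lambda[1/p]/(\gamma^a-\alpha)$. The series $(1+t)^a-\alpha$ has only simple zeros in the open unit disc, which gives the second claim.
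\end{proof}

\subsection{\it Descent}
Let $p^e$ be the exponent of the quotient of $H^0(F_\infty,A)$ by its maximal divisible subgroup. Thus $e=0$ if $A=\Qp/\Zp$. As $\Gamma$ is pro-$p$, we also have $e=0$ if $H^0(F,A)=0$.

\begin{lemma}\label{descent}
Let $B$ be a finite $\Lambda$-module and $G=G_{S\cup Q}$. Then $p^e$ kills the cokernel of the natural map
$$H^1(G,\Hom_\Lambda(B,\bA))\to\Hom_\Lambda(B,H^1(G,\bA)).$$
\end{lemma}

\begin{proof}
On cocycles we have $Z^1(G,\Hom_\Lambda(B,\bA))=\Hom_\Lambda(B,Z^1(G,\bA))$. The coboundaries in $Z^1(G,\bA)$ form the module $\bA/\bA^G$. So the cokernel embeds in $\Ext^1_\Lambda(B,\bA/\bA^G)$.

Let $C$ be the maximal divisible subgroup of $\bA^G\simeq H^0(F_\infty,A)$. Then $C^\vee$ is free of finite rank over $\Oc$, so it has projective dimension at most $1$ over $\Lambda$. As $\bA^\vee$ is free, so is $(\bA/C)^\vee=\ker(\bA^\vee\to C^\vee)$. Hence $\bA/C$ is an injective $\Lambda$-module, and
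$$\Ext^1_\Lambda(B,\bA/\bA^G)\simeq\Ext^2_\Lambda(B,\bA^G/C).$$
The right side is killed by $p^e$.
\end{proof}

\section{Degree 0 divisors with coefficients}

Let $L$ be a finitely generated $\Lambda$-module, and consider the discrete Galois module $\bT_L=\bT\otimes_\Lambda L^\vee$. Each $b\in L^\vee$ gives a map $t\mapsto t\otimes b$ from $\bT$ to $\bT_L$. These induce a map
$$H^1(F_v,\bT)\otimes_\Lambda L^\vee\to H^1(F_v,\bT_L).$$
Let $U_v(L)$ be the image of $U_v\otimes_\Lambda L^\vee$, and put
$$\cS(L)=\{c\in H^1(G_S,\bT_L):\loc_vc\in U_v(L)\ (v\in S)\},\qquad\Pic(L)=\cS(L)^\vee.$$

\begin{definition}
A \emph{divisor} on $Q$ with coefficients in $L$ is an element $\varphi=(\varphi_q)$ of $\Div_Q(L)=\Hom_\Lambda(H_Q,L)$. It has \emph{degree $0$} if it vanishes on $\loc_Q\cS$. The divisors of degree $0$ form $\Div^0_Q(L)=\Hom_\Lambda(I_Q,L)$.
\end{definition}

We have $H_q\otimes_\Lambda L^\vee=H^1_{\rm ur}(F_q,\bT_L)$, so $\Div_Q(L)$ is the Pontryagin dual of $\bigoplus_{q\in Q}H^1_{\rm ur}(F_q,\bT_L)$. A divisor therefore has a \emph{Frobenius class}
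$$\Frob(\varphi)\in\Pic(L),\qquad c\mapsto\sum_{q\in Q}\langle\varphi_q,c(\Frob_q)\rangle .$$
A divisor of degree $0$ also has an \emph{extension class}
$$\xi(\varphi)=\varphi_*\xi_Q\in\Ext^1_\Lambda(X,L).$$
Both classes are $\Lambda$-linear in $\varphi$. The second vanishes if and only if $\varphi=f\circ\iota$ for some $f\in\Hom_\Lambda(X_Q,L)$. The map $\iota$ is itself a degree $0$ divisor with coefficients in $I_Q$, and $\xi(\iota)=\xi_Q$.

We need rational versions of these groups. Let $U_v(\psi)\subset H^1(F_v,V_\psi)$ be the $K$-span of the image of $U_v$, and let $\mathcal N(V_\psi)\subset H^1(G_S,V_\psi)$ be the $K$-span of the image of $\cS$. These are the local and global universal norms. The space $\mathcal N(V_\psi)$ is contained in
$$H^1_U(V_\psi)=\{c\in H^1(G_S,V_\psi):\loc_vc\in U_v(\psi)\ (v\in S)\}.$$

\begin{definition}
The \emph{defect} at $\psi$ is $\delta(\psi)=\dim_K H^1_U(V_\psi)/\mathcal N(V_\psi)$.
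\end{definition}

Thus $\delta(\psi)=0$ is a Hasse principle for universal norms.

\section{Reciprocity and splitting theorems}

\subsection{\it The reciprocity theorem}

\begin{theorem}\label{reciprocity}
For every $Q$, every finitely generated $\Lambda$-module $L$ and every $\varphi\in\Div^0_Q(L)$,
$$\Frob(\varphi)=0\ \Longrightarrow\ \xi(\varphi)=0\ \Longrightarrow\ p^e\Frob(\varphi)=0 .$$
In particular, suppose that $e=0$. Then $\Frob(\varphi)\mapsto\xi(\varphi)$ is an isomorphism between the images of $\Div^0_Q(L)$ in $\Pic(L)$ and in $\Ext^1_\Lambda(X,L)$, and $\xi_Q$ and $\Frob(\iota)$ have the same annihilator in $\Lambda$.
\end{theorem}

\begin{proof}
Suppose first that $L$ is finite. Put $B=L^\vee$ and $M=\bT_L$, so that $M^D=\Hom_\Lambda(B,\bA)$. For a cohomology class $s$ of $M^D$ and $b\in B$, let $s(b)$ be the class of $\bA$ obtained by evaluating at $b$. Functoriality of the local pairings gives
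\begin{equation}\label{adj}
\langle s,u\otimes b\rangle_v=\langle s(b),u\rangle_v\qquad(u\in H^1(F_v,\bT)).
\end{equation}
Let $Y$ be the group of $s\in H^1(G_{S\cup Q},M^D)$ with $\loc_vs\in U_v(L)^\perp$ for all $v\in S$. By (\ref{adj}), $s$ lies in $Y$ if and only if $s(b)\in\Sel_Q$ for all $b$. Each $s\in Y$ thus defines an element
$$f_s\in\Hom_\Lambda(B,\Sel_Q)=\Hom_\Lambda(X_Q,L).$$
By Lemma \ref{descent}, for every $f\in\Hom_\Lambda(X_Q,L)$ there is an $s\in Y$ with $f_s=p^ef$.

By (\ref{adj}) at the primes of $Q$, the divisor $f_s\circ\iota$ is the functional that $s$ defines on $\bigoplus_{q\in Q}H^1_{\rm ur}(F_q,M)$. So Theorem \ref{PT} says that $\Frob(\varphi)=0$ if and only if $\varphi=f_s\circ\iota$ for some $s\in Y$. Both implications follow.

For general $L$, let $L_k=L/\m^kL$ and let $\varphi_k$ be the reduction of $\varphi$. We have $L^\vee=\varinjlim L_k^\vee$, and hence $\cS(L)=\varinjlim\cS(L_k)$. So $\Frob(\varphi)=0$ if and only if $\Frob(\varphi_k)=0$ for all $k$. The maps $f:X_Q\to L_k$ with $f\circ\iota=\varphi_k$ form an inverse system of finite sets. So $\xi(\varphi)=0$ if and only if $\xi(\varphi_k)=0$ for all $k$. This reduces the implications to the finite case. The last assertions follow by $\Lambda$-linearity.
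\end{proof}

\noindent{\it Remark.} When $H^0(G_S,\bA)=0$, the proof works with $e=0$ for any complete noetherian local $\Zp$-algebra $\Lambda$ with finite residue field, and any continuous representation of $G_S$ on a free $\Lambda$-module $\bT$ of finite rank. This covers $\Zp^r$-extensions and Hida families.

\subsection{\it Splitting at a character}

\begin{prop}\label{criterion}
Let $Q$ consist of regular primes. Then (\ref{exact}) splits at $\psi$ if and only if $H^1_U(V_\psi)$ and $\mathcal N(V_\psi)$ have the same image in $\bigoplus_{q\in Q}H^1_{\rm ur}(F_q,V_\psi)$.
\end{prop}

\begin{proof}
Take $L=\Lambda/(\tau_\psi)$. By Lemma \ref{Hq}, $(I_Q)_{(\psi)}$ is a sum of copies of $L_{(\psi)}=K$. So (\ref{exact}) splits at $\psi$ if and only if $\xi(\varphi)$ has finite order for all $\varphi\in\Div^0_Q(L)$. By Theorem \ref{reciprocity}, this holds if and only if each $\Frob(\varphi)$ has finite order, that is, vanishes on the maximal divisible subgroup of $\cS(L)$.

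Identify $L^\vee$ with $K/\Oc$. Then $\bT_L=V_\psi/T_\psi$, and $U_v(L)$ is the image of $U_v(\psi)$. Both globally and locally, the map $H^1(V_\psi)\to H^1(V_\psi/T_\psi)$ has a lattice as kernel and the maximal divisible subgroup as image. A subspace contained in the sum of $U_v(\psi)$ and a lattice is contained in $U_v(\psi)$. Hence the maximal divisible subgroup of $\cS(L)$ is the image of $H^1_U(V_\psi)$.

Finally, $\Div^0_Q(L)\otimes K$ is the space of linear forms on $\bigoplus_qH^1_{\rm ur}(F_q,V_\psi)$ that vanish on $\loc_Q\mathcal N(V_\psi)$. We have shown that splitting at $\psi$ means that all these forms vanish on $\loc_QH^1_U(V_\psi)$.
\end{proof}

\subsection{\it A substitute for Weil's bounds}
We call $\psi$ a \emph{zero} of $X$ if $X_{(\psi)}$ has non-zero torsion. The number $\lambda$ of zeros is at most the $\lambda$-invariant of the torsion submodule of $X$.

We say that $V$ is \emph{pure of weight $w$} if, for all $q\notin S$, the eigenvalues of $\Frob_q$ are algebraic numbers with all complex absolute values $N(q)^{-w/2}$. Twisting $T$ by a character of $\Gamma$ only changes the action of $\Lambda$ by an automorphism, so it does not affect splitting. For the cyclotomic tower we may therefore twist any pure $V$ to weight $0$.

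\begin{theorem}\label{weil}
a) Suppose that the eigenvalues of $\Frob_q$ on $V$ are algebraic numbers for all $q\notin S$. There is a set $\Sigma$ of at most $d(d+1)\lambda$ rational primes with the following property: if $Q$ consists of primes of degree one not above $\Sigma$, then (\ref{exact}) splits at every $\psi$ that is not algebraic.

b) Suppose that $F_\infty$ is cyclotomic and $V$ is pure of weight $0$. There is a set $\Sigma$ of at most $2\lambda$ rational primes with the following property: if $Q$ has no prime above $\Sigma$, then (\ref{exact}) splits at every $\psi$ of infinite order.
\end{theorem}

\begin{proof}
Consider the zeros $\psi$ of $X$ of the stated kind. Let $\Sigma$ be the set of residue characteristics of the $q\notin S$, of degree one in case a), such that $\psi(\Frob_q)$ is an eigenvalue of $\Frob_q$ for one of these $\psi$. Proposition \ref{few} bounds its size. If $\psi$ is such a zero, then $(I_Q)_{(\psi)}=0$ by Lemma \ref{Hq}. If $\psi$ is not a zero, then $X_{(\psi)}$ is free. In both cases the sequence splits at $\psi$.
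\end{proof}

\section{Relation to Leopoldt's conjecture}

\subsection{\it General representations}
Let $W$ be a representation of $G_S$ over $K$. Let $\bG$ be the Zariski closure of its image, taken over $\aQp$, and $\bG^0$ the identity component.

\begin{definition}
We say that $W$ has \emph{enough invariants} if it is semisimple and each element of $\bG^0$ fixes a non-zero vector in each non-zero $\bG$-stable subspace of $W\otimes\aQp$.
\end{definition}

The condition passes to direct summands and to twists of finite order. It holds if $W$ has finite image. It also holds for $W=\End(\rho)$, if $\rho$ is absolutely irreducible on every open subgroup. Indeed, the centre of the connected monodromy group of $\rho$ then acts trivially on $W$. So the weights of any non-zero subrepresentation lie in the root lattice, and hence include $0$. Thus the semisimple elements of $\bG^0$, and by density all its elements, have the eigenvalue $1$ there.

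The next lemma is a characteristic $0$ form of the choice of Taylor--Wiles primes; compare \cite{NT}.

\begin{lemma}\label{cebotarev}
Suppose that $V_\psi$ has enough invariants. Outside any given finite set there is a finite set $Q$ of regular primes such that $\loc_Q$ is injective on $H^1(G_S,V_\psi)$.
\end{lemma}

\begin{proof}
The space is finite dimensional. So it suffices to show that a cocycle $c$ that is locally trivial at all but finitely many regular primes is a coboundary.

Let $G_S$ act on $W=V_\psi\otimes\aQp$ by the affine maps $x\mapsto gx+c(g)$, and let $\widetilde\bG$ be the Zariski closure of the image. It maps onto $\bG$, and the kernel is the group of translations by a $\bG$-stable subspace $W'$. In particular $\widetilde\bG^0$ is the inverse image of $\bG^0$. Let $Z\subset\widetilde\bG^0$ be the constructible set of elements that have a fixed point in $W$.

The group $\bG$ is reductive, so the semisimple elements contain a dense open subset of $\bG^0$. By \v Cebotarev's theorem, the Frobenius elements of the primes not split completely in $F_\infty$ are dense in $G_S$, even after omitting finitely many primes. Local triviality of $c$ at $q$ means that $\Frob_q$ has a fixed point. Hence $Z$ is dense in $\widetilde\bG^0$.

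The fibre of $Z$ over $g\in\bG^0$ is empty or a coset of $W'\cap(g-1)W$. This space equals $(g-1)W'$, as $W'$ is a direct summand. If $W'\ne0$, it is a proper subspace of $W'$ for every $g$, which contradicts density. So $W'=0$ and $\widetilde\bG$ is reductive. It therefore has a fixed point in $W$, and $c$ is a coboundary.
\end{proof}

\begin{theorem}\label{main}
a) If $\delta(\psi)=0$, then (\ref{exact}) splits at $\psi$ for every set $Q$ of regular primes. Conversely, suppose that $V_\psi$ has enough invariants, and that (\ref{exact}) splits at $\psi$ for all sets of regular primes outside some finite set. Then $\delta(\psi)=0$.

b) Let $F_\infty$ be cyclotomic, let $V$ be pure of weight $0$, and let $\Sigma$ be as in Theorem \ref{weil} b). Consider the statements:
\begin{enumerate}
\item[(i)] $\delta(\psi)=0$ for every $\psi$ of finite order;
\item[(ii)] (\ref{exact}) splits up to isogeny for every set $Q$ of regular primes not above $\Sigma$.
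\end{enumerate}
Then (i) implies (ii). If $V$ has enough invariants, they are equivalent.
\end{theorem}

\begin{proof}
Part a) follows from Proposition \ref{criterion}, using the set $Q$ of Lemma \ref{cebotarev} for the converse. Part b) follows from a) and Theorem \ref{weil} b).
\end{proof}

\begin{cor}\label{leopoldt}
Suppose that $H^2(F_v,V_\psi)=0$ and $(U_v)_{(\psi)}=H^1(F_v,\bT)_{(\psi)}$ for all $v\in S$. Then
$$\delta(\psi)=\dim_KH^2(G_S,V_\psi)-\rank_\Lambda X.$$
Suppose also that $X$ is torsion and $V_\psi$ has enough invariants. Then (\ref{exact}) splits at $\psi$ for all $Q$ if and only if $H^2(G_S,V_\psi)=0$.
\end{cor}

\begin{proof}
We use the cohomology of $0\to\bT\xrightarrow{\tau_\psi}\bT\to T_\psi\to0$, localised at $\psi$. All the groups $H^3$ then vanish. By Nakayama's lemma $H^2(F_v,\bT)_{(\psi)}=0$, so $U_v(\psi)=H^1(F_v,V_\psi)$. By (\ref{long}),
$$\cS_{(\psi)}=H^1(G_S,\bT)_{(\psi)},\qquad X_{(\psi)}=H^2(G_S,\bT)_{(\psi)}.$$
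Hence the kernel of $\tau_\psi$ on $X_{(\psi)}$ is $H^1_U(V_\psi)/\mathcal N(V_\psi)$, and its cokernel is $H^2(G_S,V_\psi)$. This gives the formula. If $H^2(G_S,V_\psi)=0$, then $X_{(\psi)}=0$ and all the sequences split at $\psi$. The converse follows from Theorem \ref{main} a).
\end{proof}

For $V_\psi=\Qp$, the vanishing of $H^2(G_S,V_\psi)$ is Leopoldt's conjecture \cite[10.3.6]{NSW}. For $V_\psi=\End(\rho)$ it says that the deformations of $\rho$ are unobstructed in characteristic $0$. This is a non-abelian form of that conjecture, in the spirit of Mazur \cite{Mazur}, and it is predicted for motivic $\rho$ by Jannsen \cite{Jannsen}.

\subsection{\it The case of class groups}\label{classgroups}
Let $F$ and $p$ be as in (\ref{classical}), with $F_\infty$ cyclotomic and $S$ the set of places above $p$ and $\infty$. Take $T=\Zp$, so that $A=\mu_{p^\infty}$ and $e=0$. For $v\mid p$, let $U_v^\perp$ consist of the classes that become unramified over $F(\mu_{p^\infty})$. Then (\ref{exact}) is the twist of (\ref{classical}) by $\chi^{-1}$.

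An open subgroup of $\Gamma$ acts through $\chi^{-1}$ on $H^1(F_v,\bT)/U_v=(U_v^\perp)^\vee$. Also $H^2(F_v,\Qp)=0$, and $X$ is torsion. So Corollary \ref{leopoldt} applies at $\psi=1$, and $\delta(1)$ is the Leopoldt defect.

The Euler characteristic formula now gives $\dim\mathcal N(\Qp)=1$. The cocycle $g\mapsto(\kappa(g)^{-1}-1)/(\gamma-1)$ shows that $\mathcal N(\Qp)=\Hom(\Gamma,\Qp)$. Hence a divisor $(a_q)\in\Div_Q(\Zp)=\Zp^Q$ has degree $0$ exactly when $\sum a_q\Frob_q$ is trivial in $\Gamma$, as in \cite{KW}.

The group $U_v(\Zp)$ is the image of $H^1(F_v,\Qp)$ in $H^1(F_v,\Qp/\Zp)$. By local class field theory it consists of the characters that kill $\mu_{p^\infty}(F_v)$. So $\Pic(\Zp)$ is the quotient $G'$ of the maximal abelian pro-$p$ quotient of $G_S$ by the local roots of unity above $p$. Theorem \ref{reciprocity} gives:

\begin{cor}
For every $Q$, the push-outs of (\ref{classical}) along the $\Lambda$-linear maps $I_Q\to\Zp(1)$ form a group isomorphic to the group of degree $0$ combinations of the $\Frob_q$, $q\in Q$, in $G'$. If the primes of $Q$ are inert in $F_\infty$, the order of the class of (\ref{classical}) is the exponent of this group.
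\end{cor}

The last sentence uses that $I_Q$ in (\ref{classical}) is then a sum of copies of $\Zp(1)$ \cite[Corollary 5.4]{KW}. For two inert primes we recover \cite[Theorems 6.4 and 7.1]{KW}.

\section{Some cases of splitting}\label{cases}

\subsection{\it Symmetric squares}
Let $F$ be totally real and $F_\infty$ cyclotomic. Let $E/F$ be an elliptic curve without complex multiplication, with good ordinary reduction above $p$, and let $S$ contain its bad primes. Take $A={\rm Sym}^2(T_pE)\otimes\Qp/\Zp$, so that $V$ is the trace $0$ part of $\End(V_pE)$.

For $v\mid p$, let $T_v^+\subset T$ be the saturated $G_{F_v}$-stable line on which inertia acts by $\chi$, and let $\bT_v^+\subset\bT$ be the corresponding submodule. Let $U_v$ be the image of $H^1(F_v,\bT_v^+)$. At the other places of $S$ let $U_v=H^1(F_v,\bT)$. Then $X$ is dual to Greenberg's strict Selmer group of the symmetric square.

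\begin{theorem}
There is a set of at most $2\lambda$ rational primes such that (\ref{exact}) splits up to isogeny whenever $Q$ has no prime above them. For these $Q$,
$$X_Q\otimes\Qp\simeq(X\otimes\Qp)\oplus\bigoplus_{q\in Q}H_q\otimes\Qp .$$
\end{theorem}

\begin{proof}
The representation $V$ is pure of weight $0$, and every $q\notin S$ is regular. By Theorem \ref{main} b), the splitting follows if $H^1_U(V_\psi)=0$ for all $\psi$ of finite order. We compare this space with the Bloch--Kato Selmer group \cite{BK}.

Let $v\mid p$. The line $V^+_{v,\psi}$ is the product of $\chi$, a character of finite order, and an unramified character of infinite order. So its $H^0$ and $H^2$ vanish, and its $H^1$ and $H^1_f$ both have dimension $[F_v:\Qp]$. Thus $U_v(\psi)\subset H^1_f(F_v,V_\psi)$.

Let $v\nmid p$ be finite, with inertia group $\mathcal I_v$. The module $H^1(\mathcal I_v,\bT)[1/p]=H^1(\mathcal I_v,V)\otimes_\Oc\Lambda(\kappa^{-1})$ has no Frobenius invariants, since $\kappa(\Frob_v)\neq1$. Thus $U_v(\psi)$ consists of unramified classes.

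We conclude that $H^1_U(V_\psi)\subset H^1_f(F,V_\psi)$. For large $n$ the latter embeds in $H^1_f(F_n,V)$. Newton and Thorne \cite[Theorem B]{NT} prove that $H^1_f(F',\End(V_pE))=0$ for every $p$ and every non-CM elliptic curve over a totally real field $F'$. Taking $F'=F_n$ gives the required vanishing.

It remains to see that $\cS[1/p]=0$. As $V$ is absolutely irreducible \cite[Ch.~IV]{Serre}, all the $H^0(G_S,V_\psi)$ vanish. So $H^1(G_S,\bT)[1/p]$ is torsion free. Choose $\psi$ of finite order with $(H^1(G_S,\bT)/\cS)_{(\psi)}$ torsion free. Then $\cS_{(\psi)}/\tau_\psi$ embeds in $H^1_U(V_\psi)=0$, and hence $\cS[1/p]=0$.
\end{proof}

\noindent{\it Remark.} Every $\Frob_q$ has the eigenvalue $1$ on $V$, so $(I_Q)_{(1)}\ne0$ if $Q\ne\emptyset$. The trivial character is also a zero of $X$. Indeed, for $v\mid p$ we have $(H^1(F_v,\bT)/U_v)_{(1)}=H^1(F_v,\bT/\bT_v^+)_{(1)}$. This has torsion, because $H^0(F_v,V/V_v^+)\neq0$, and the torsion injects into $X_{(1)}$ by (\ref{long}).

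\subsection{\it Abelian varieties}
Let $F$ be any number field and $F_\infty$ cyclotomic. Take $A=J[p^\infty]$ for an abelian variety $J/F$, with arbitrary local conditions, for instance those of the classical Selmer group.

\begin{cor}
There is a set of at most $2\lambda$ rational primes with the following property. If $Q$ has no prime above them, and the reductions of $J$ at the primes of $Q$ have no supersingular isogeny factor, then (\ref{exact}) splits up to isogeny.
\end{cor}

\begin{proof}
For an eigenvalue $\alpha$ of $\Frob_q$ with $q\in Q$, the number $\alpha^2/N(q)$ is not a root of unity. Twist $V$ to weight $0$. Then Lemma \ref{Hq} gives $(I_Q)_{(\psi)}=0$ for $\psi$ of finite order. Theorem \ref{weil} b) deals with the other $\psi$.
\end{proof}

\subsection{\it Non-cyclotomic towers}
Let $P$ be any set of primes of $F$ above $p$, and take $T=\Zp(1)$. With the evident local conditions, $X_Q$ is the Galois group of the maximal abelian pro-$p$ extension of $F_\infty$ unramified outside $P\cup Q$. Here $e=0$, so Theorem \ref{reciprocity} gives the exact annihilator of $\xi_Q$.

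\begin{cor}
Suppose that $F_\infty$ is not cyclotomic. There is a set of at most $d(d+1)\lambda$ rational primes such that (\ref{exact}) splits up to isogeny whenever $Q$ consists of primes of degree one not above them.
\end{cor}

\begin{proof}
For algebraic $\psi$ we have $(I_Q)_{(\psi)}=0$, by Proposition \ref{few} c) and Lemma \ref{Hq}. Theorem \ref{weil} a) deals with the other $\psi$.
\end{proof}

\section{Appendix}

One would like to take $\Sigma$ empty in Theorem \ref{main} b). By Lemma \ref{Hq} this is possible when $V$ has finite image. We show that it is impossible in general. The local condition below is made for the purpose, and we do not know whether exceptional primes occur for the usual Selmer groups.

\begin{prop}\label{example}
Let $F=\Q(i)$, $p=3$, and let $F_\infty$ be cyclotomic. There are a character $V$, pure of weight $0$, local conditions, and a regular prime $q$ such that $\delta(\psi)=0$ for all $\psi$ of finite order, but (\ref{exact}) does not split up to isogeny for $Q=\{q\}$.
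\end{prop}

\begin{proof}
Let $v$ be the prime above $3$, let $S=\{v,\infty\}$, and let $\Oc=\Z_3[i]$. Let $G$ and $G_v$ be the maximal pro-$3$ quotients of $G_S$ and $G_{F_v}$. Class field theory gives $G^{\rm ab}=1+3\Oc\simeq\Z_3^2$, so $G_v\to G$ is onto. The Euler characteristic formula gives $H^2(G_S,\mathbb F_3)=0$, so $G$ is free of rank $2$. As $\mu_3\not\subset F_v$, the group $G_v$ is free of rank $3$. Choose free generators $a,b,c$ of $G_v$ such that $c$ maps to $1$, the elements $a,b$ map to free generators of $G$, $\kappa(a)=\gamma$ and $\kappa(b)=1$.

Let $T=\Oc(\eta)$, where $\eta$ is the character of $G$ with $\eta(\Frob_{(\pi)})=(\pi/\bar\pi)^8$. It is pure of weight $0$. It has infinite order and is trivial at the primes inert over $\Q$. So it does not factor through $\Gamma$, and $\eta(b)\neq1$.

After inverting $3$, the element $b-1$ thus acts invertibly on $\bT$. So each cohomology class of $G$ or $G_v$ has a unique cocycle that vanishes at $b$. Define cocycles $z,y$ with values in $\bT$ by
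$$(z(a),z(b),z(c))=(1,0,0),\qquad(y(a),y(b),y(c))=(0,0,1).$$
Then $z$ is a basis of $H^1(G_S,\bT)[1/3]$, and $z,y$ is a basis of $H^1(F_v,\bT)[1/3]$. For the same reason their images are bases of $H^1(G_S,V_\psi)$ and $H^1(F_v,V_\psi)$, for every $\psi$.

Choose $q$ of degree one with $\Frob_q\equiv a$ modulo the Frattini subgroup of $G$. Modulo $\m$ the cocycle $z$ is a homomorphism, so $z(\Frob_q)$ is a unit. As $\Frob_q$ generates $\Gamma$, there is a unique $\psi_0$ with $\psi_0(\Frob_q)=\eta(\Frob_q)$, and $\psi_0$ has infinite order. Put
$$U_v=\Lambda\cdot(z+\tau_{\psi_0}y).$$
Then $\cS[1/3]=0$, and $H^1_U(V_\psi)=0$ for every $\psi\ne\psi_0$. In particular $\delta(\psi)=0$ for $\psi$ of finite order. On the other hand $z$ spans $H^1_U(V_{\psi_0})$, and its image in $H^1_{\rm ur}(F_q,V_{\psi_0})=K$ is non-zero. By Proposition \ref{criterion}, the sequence does not split at $\psi_0$.
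\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} S. Bloch, K. Kato.
\newblock $L$-functions and Tamagawa numbers of motives.
\newblock The Grothendieck Festschrift I, Birkh\"auser, 1990, 333--400.

\bibitem{Das} S. Dasgupta.
\newblock Ranks of matrices of logarithms of algebraic numbers, I: the theorems of Baker and Waldschmidt--Masser.
\newblock Essent. Number Theory 2 (2023), 93--138.

\bibitem{Em} M. Emsalem.
\newblock Sur les id\'eaux dont l'image par l'application d'Artin dans une $\Zp$-extension est triviale.
\newblock J. reine angew. Math. 382 (1987), 181--198.

\bibitem{Feng} P. Feng.
\newblock Arithmetic tensor geometry and the cost of sharing information.
\newblock arXiv:2612.21913.

\bibitem{GV} R. Greenberg, V. Vatsal.
\newblock On the Iwasawa invariants of elliptic curves.
\newblock Invent. Math. 142 (2000), 17--63.

\bibitem{Jannsen} U. Jannsen.
\newblock On the $\ell$-adic cohomology of varieties over number fields and its Galois cohomology.
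\newblock Galois groups over $\Q$, Springer, 1989, 315--360.

\bibitem{KW} C. Khare, J.-P. Wintenberger.
\newblock Ramification in Iwasawa modules.
\newblock arXiv:1011.6393.

\bibitem{Mazur} B. Mazur.
\newblock Deforming Galois representations.
\newblock Galois groups over $\Q$, Springer, 1989, 385--437.

\bibitem{MR} B. Mazur, K. Rubin.
\newblock Kolyvagin systems.
\newblock Mem. Amer. Math. Soc. 168 (2004), no. 799.

\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg.
\newblock Cohomology of number fields (2nd edition).
\newblock Springer, 2008.

\bibitem{NT} J. Newton, J. Thorne.
\newblock Adjoint Selmer groups of automorphic Galois representations of unitary type.
\newblock J. Eur. Math. Soc. 25 (2023), 1919--1967.

\bibitem{Serre} J.-P. Serre.
\newblock Abelian $\ell$-adic representations and elliptic curves.
\newblock Benjamin, 1968.

\bibitem{Sharifi} R. Sharifi.
\newblock The reciprocity conjecture of Khare and Wintenberger.
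\newblock arXiv:1205.3226.

\bibitem{Wal} M. Waldschmidt.
\newblock Transcendance et exponentielles en plusieurs variables.
\newblock Invent. Math. 63 (1981), 97--127.

\end{thebibliography}

\end{document}
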